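\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{xspace}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cc}{\textsf{CC}\xspace}
\newcommand{\lcc}{\textsf{LCC}\xspace}
\newcommand{\step}{\mathbf{1}_{>p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Level Crossings and Private Counting on Edit-Neighboring Streams}
\author{Claude}
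\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two data streams are edit neighbors if one arises from the other by inserting an element, which pushes back the elements behind it until an empty slot is filled. Andersson, Chaturvedi, Henzinger and Safavi proved that a differentially private counter can hide such an edit with asymptotically the same error as in the standard model, even when the error must adapt to the sparsity of the stream. Their proof cuts the stream into random, data-dependent buckets and couples the buckets of neighboring streams.

We give a short proof of this theorem that uses no buckets. Our mechanism watches a softened prefix sum cross a sequence of noisy levels, and reports each crossing after a noisy delay. For any insertion, a single level, determined by the input alone, incurs a multiplicative privacy loss. Lower levels are crossed too early to notice the insertion, and at higher levels it is a translation that the noise absorbs. All three statements follow from one formula for the law of a crossing time. The result holds for unbounded real-valued streams, and any standard counter can be used as a black box.
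\end{abstract}

\section{Introduction}\label{sec:intro}

In private continual counting \citep{dwork2010,chan2011}, a mechanism reads values $x_1,x_2,\dots\in[0,1]$ and publishes, after each one, an estimate $y_t$ of the prefix sum $s_t=x_1+\dots+x_t$. The classical privacy guarantee hides a change to a single value. \citet{achs2026} pointed out that this does not hide \emph{participation} when inputs wait in a queue. One more participant delays everyone behind them, up to the next idle step, which is written $\bot$ and counted as $0$. They call two streams related in this way \emph{edit neighbors}.

Edit neighbors may differ in every position, and \citet{achs2026} show that adding data-independent noise to the prefix sums then requires polynomial error. Their main theorem is that polylogarithmic error is nevertheless achievable, with a leading term that depends on $s_t$ and not on $t$. This paper gives a simpler proof of that theorem.

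\subsection{Our contributions}

Throughout, we write $n_t=\max\{1,\lfloor s_t\rfloor\}$.

\medskip\noindent\textbf{I. A short proof of the sparsity-adaptive upper bound.}

\begin{theorem}[{\citealp[Theorem 1.4]{achs2026}}]\label{thm:intro}
For all $\eps\in(0,1]$ and $\delta\in(0,1)$ there is a continual counter that is $(\eps,\delta)$-DP for edit-neighboring streams over $[0,1]\cup\{\bot\}$ and that satisfies, on every input, with probability at least $1-\delta$, for all $t\ge1$,
\[
|y_t-s_t|=O\Big(\tfrac1\eps\ln n_t\sqrt{\ln(n_t/\delta)\ln(1/\delta)}+\tfrac1\eps\ln(t/\delta)\Big).
\]
\end{theorem}

Since $n_t\le t$, this includes their bound for dense streams (their Theorem~1.3). Our proof uses a new mechanism, \lcc (Level-Crossing Counter). The only outside result it relies on is the privacy of the Gaussian mechanism.

\medskip\noindent\textbf{II. The black-box form.}
The formal statements of \citet{achs2026} allow any $\eps>0$ and any standard counter as a subroutine. So does ours.

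\begin{theorem}[Informal version of Theorems~\ref{thm:accuracy} and~\ref{thm:privacy}]\label{thm:blackbox}
Let $\eps>0$ and $\delta\in(0,1)$. Any standard counter with error $\alpha(n)$ at step $n$, run with suitably reduced privacy parameters, yields an $(\eps,\delta)$-DP counter for edit-neighboring streams whose error is, with probability at least $1-\delta$, at most $6\alpha(n_t)+O\big(1+\frac1\eps\ln(2t/\delta)\big)$ for all $t$.
\end{theorem}

Their formal bound has the same shape, including an additive constant, and we have not tried to match its constant factors. The additive constant cannot be dropped for large $\eps$, which is why Theorem~\ref{thm:intro} is stated for bounded $\eps$ (Remark~\ref{rem:large-eps}). We do not revisit their lower bounds or experiments.

\subsection{Related work}

\citet{achs2026} partition the stream by restarting the sparse vector technique (SVT) of \citet{dwork2009}, as \citet{dwork2015} did for sparse streams in the standard model. The sums and the lengths of the buckets go to two standard counters. The privacy proof builds an injection between the checkpoint sequences of neighboring streams, proves a new shift property of SVT, and compares up to five SVT instances by a case analysis. We keep their idea of hiding update times behind nonnegative delays drawn from a standard counter, and we dispense with the partition.

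Independently, \citet{chan2026} handle a single insertion or deletion by randomized buffering, which goes back to differentially oblivious algorithms \citep{chan2022} and is related to the random slicing of \citet{cohen2023}. They allow more general aggregates and adaptive inputs, which we do not consider. Their bound does not adapt to sparsity. These two papers contain the only earlier proofs for edit neighbors that we know of.

The outline of our privacy argument comes from the offline quantile algorithm of \citet{imola2025}. They add continual-counting noise to the target ranks, so that one extra data point disturbs only a constant number of single-quantile computations. We apply this idea online, along both the value axis and the time axis. Our crossing time has the law of SVT with Gumbel noise, a variant analyzed by \citet{chaturvedi2023} and, through closed-form expressions, by \citet{durfee2023}. Lemma~\ref{lem:noise} adapts the reduction of \citet{bhaskara2012} from general mechanisms to additive-noise mechanisms. What we add is the observation that this crossing time commutes with an insertion made well below the level (Lemma~\ref{lem:key}(iii)), and the mechanism built on it.

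\section{Technical Overview}\label{sec:overview}

\noindent\textbf{I. An insertion is a translation.}
Inserting a value $a$ at position $i$ leaves the path $(t,s_t)$ unchanged before time $i$ and translates the rest of it by $(1,a)$. Suppose we publish the times at which the path crosses a sequence of levels. The early crossings do not move. The late ones are restored if we raise their levels by $a$ and report them one step sooner. Adding a constant to all terms of a sequence from some index on is exactly the change that a standard counter hides. We therefore perturb the levels with the noise of one counter, and the reporting times with the noise of another.

\medskip\noindent\textbf{II. Soft crossings.}
One level may lie close to the height at which the insertion happens. If the stream stalls there, then this level may be crossed at once with the extra element and never without it. We repair this by replacing $s_t$ with the soft maximum
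\[
F_t=\tfrac1\lambda\ln\big(e^{\lambda s_0}+\dots+e^{\lambda s_t}\big),\qquad \lambda=\Theta(\eps),
\]
and adding logistic noise to each level. A single crossing time is then private on its own. The price is that $F_t$ can exceed $s_t$ by $\frac1\lambda\ln(t+1)$, and this is the only way in which $t$ enters the error.

\medskip\noindent\textbf{III. No restarts.}
Every crossing time is defined from the beginning of the stream. Given the levels, the crossing times are therefore independent, and we can compare them one at a time. Each level stays inside a fixed band of heights, so the one delicate level is known in advance: its band contains $F_{i-1}$.

\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Differential privacy.}
Let $\N=\{1,2,\dots\}$. A continual mechanism $\cM$ produces its $t$-th output from the first $t$ inputs. It is \emph{$(\eps,\delta)$-DP} for a symmetric neighbor relation if $\Pr[\cM(x)\in S]\le e^\eps\Pr[\cM(x')\in S]+\delta$ for every length $T$, all neighbors $x,x'$ of length $T$, and all measurable $S$. The inequality extends to infinite streams, because a measurable set of sequences can be approximated, under both output laws at once, by a set that depends on finitely many coordinates.

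\begin{definition}[Edit neighbors; \citealp{achs2026}]\label{def:edit}
Let $x,x'\in([0,1]\cup\{\bot\})^T$ and $1\le i\le T$. Let $j$ be the first position $j\ge i$ with $x'_j=\bot$, or $T+1$ if there is none. Then $x$ is an \emph{insertion neighbor} of $x'$ at $i$ if $x_t=x'_{t-1}$ for $i<t\le\min\{j,T\}$, and $x_t=x'_t$ for $t<i$ and for $t>j$. Two streams are \emph{edit neighbors} if one is an insertion neighbor of the other at some position.
\end{definition}

\noindent\textbf{Closeness of distributions.}
We write $X\approx_{\eps,\delta}Y$ if $\Pr[X\in S]\le e^\eps(\Pr[Y\in S]+\delta)$ for all measurable $S$, and likewise with $X$ and $Y$ exchanged. Placing $\delta$ inside the bracket makes the parameters add. The outputs of an $(\eps,\delta)$-DP mechanism on neighbors satisfy $\approx_{\eps,\delta}$, and conversely $\approx_{\eps,\delta}$ gives $(\eps,e^\eps\delta)$-DP. The relation $\approx_{0,\delta}$ says that the total variation distance is at most $\delta$. We use the following routine consequences of the definition without further comment.

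\begin{fact}
If $X\approx_{\eps_1,\delta_1}Y\approx_{\eps_2,\delta_2}Z$, then $X\approx_{\eps_1+\eps_2,\delta_1+\delta_2}Z$. The relation $\approx_{\eps,\delta}$ is preserved when both sides pass through the same map, which may use independent randomness. It holds unconditionally if it holds given each value of some random variable. Finally, the total variation distance between two sequences with independent coordinates is at most the sum of the coordinatewise distances.
\end{fact}

\noindent\textbf{Standard continual counters.}
As in \citet{achs2026}, a \emph{standard counter} estimates the prefix sums of an arbitrary real stream, and its privacy refers to streams that differ in one position by at most $1$. For a nondecreasing function $\alpha\ge0$, it is \emph{$(\alpha,\beta)$-accurate} if on every input, with probability at least $1-\beta$, its error at every step $n$ is at most $\alpha(n)$. The next lemma is well known, and we include its proof in Appendix~\ref{app:cc}.

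\begin{lemma}\label{lem:cc}
For all $\lambda,\gamma\in(0,1)$ there is a standard counter that is $(\lambda,\gamma)$-DP and $(\alpha,\gamma)$-accurate with
$\alpha(n)=\frac4\lambda\log_2(2n)\sqrt{\ln(4n^2/\gamma)\ln(2/\gamma)}$.
\end{lemma}

\section{Mechanism \texorpdfstring{\lcc}{LCC}}\label{sec:lcc}

Fix $\eps>0$ and $\delta\in(0,1)$, set
\[
\lambda=\eps/14,\qquad \gamma=e^{-\eps}\delta/14,
\]
and let \cc be any standard counter that is $(\lambda,\gamma)$-DP and $(\alpha,\gamma)$-accurate. The mechanism reads $\bot$ as $0$, so we describe it on a stream $x\in[0,1]^{\N}$. It has three parts.

\medskip\noindent\textbf{I. Counter noise.}
We use \cc only as a source of noise, and it never sees the data. Let $\step$ be the sequence whose $k$-th term is $1$ for $k>p$ and $0$ otherwise.

\begin{lemma}\label{lem:noise}
There is a random sequence $N=(N_k)_{k\ge1}$, which can be sampled term by term, such that $|N_k|\le\alpha(k)$ always and
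$N\approx_{2\lambda,3\gamma}N+a\step$ for all $p\in\N$ and $a\in[-1,1]$.
\end{lemma}

\begin{proof}
Let $d$ be a sequence of independent Laplace variables of scale $1/\lambda$, let $\Sigma d$ be its sequence of prefix sums, and put $N^\circ=\cc(d)-\Sigma d$. Let $\tilde d$ be $d$ with $a$ added at position $p+1$, so that $\Sigma\tilde d=\Sigma d+a\step$. Then
\[
N^\circ\;\approx_{\lambda,\gamma}\;\cc(\tilde d)-\Sigma d\;=\;\cc(\tilde d)-\Sigma\tilde d+a\step\;\approx_{\lambda,0}\;N^\circ+a\step .
\]
The first step is the privacy of \cc, given $d$. The last holds because the Laplace density gives $\tilde d\approx_{\lambda,0}d$. Obtain $N$ by clipping each $N^\circ_k$ to $[-\alpha(k),\alpha(k)]$. The accuracy of \cc gives $N\approx_{0,\gamma}N^\circ$, which we apply at both ends of the chain.
\end{proof}

\noindent\textbf{II. Soft crossing times.}
With $s_0=0$, define for $t\ge0$
\[
w_t=e^{\lambda s_t},\qquad W_t=w_0+\dots+w_t,\qquad F_t=\tfrac1\lambda\ln W_t .
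\]
The sequence $F$ increases to infinity, and since $s$ is nondecreasing,
\begin{equation}\label{eq:soft}
s_t\le F_t\le s_t+\tfrac1\lambda\ln(t+1).
\end{equation}
Let $G$ be a logistic variable, meaning that $\Pr[G>z]=1/(1+e^{\lambda z})$ for all $z\in\R$. The \emph{crossing time} of a level $L\in\R$ is the random variable
\[
\tau_x(L)=\min\{t\ge0: F_t\ge L+G\}.
\]

\noindent\textbf{III. Levels and delays.}
For $k\ge1$ let
\[
g_k=\tfrac1\lambda\ln(2k^2/\gamma),\qquad b_k=\alpha(k)+g_k,\qquad c_{k+1}=c_k+2b_k,\qquad\text{with } c_0=c_1=0 .
\]
The \emph{bands} $[c_k,c_{k+1})$, $k\ge1$, partition $[0,\infty)$. Note that $b_k$ is nondecreasing and $b_k\ge g_k\ge\eps/\lambda>1$. Draw independently two copies $N,Z$ of the noise of Lemma~\ref{lem:noise} and logistic variables $G_1,G_2,\dots$. The $k$-th \emph{level}, \emph{delay} and \emph{release time} are
\[
L_k=c_k+b_k+N_k,\qquad D_k=\lceil\alpha(k)+Z_k\rceil,\qquad R_k(x)=\tau_x(L_k)+D_k,
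\]
where the $k$-th crossing time uses $G_k$. For every outcome of the noise,
\begin{equation}\label{eq:band}
c_k+g_k\le L_k\le c_{k+1}-g_k\qquad\text{and}\qquad 0\le D_k\le 2b_k .
\end{equation}
At time $t$, \lcc outputs $y_t=c_K$, where $K\ge0$ is the largest integer with $R_1,\dots,R_K\le t$. Thus the output stream is a fixed function of $R(x)=(R_k(x))_{k\ge1}$.

Because the delays are nonnegative, the output can be computed online, as in Algorithm~\ref{alg:lcc}. The loop there terminates almost surely, since $L_k\to\infty$ and infinitely many $G_k$ are positive.

\begin{algorithm}[ht]
\caption{\lcc (the variables $L_k$, $D_k$, $G_k$ are drawn when first needed)}\label{alg:lcc}
\begin{algorithmic}
\Function{Initialize}{$\eps,\delta$}
  \State $K\gets0$,\quad $s_0\gets0$,\quad $W_0\gets1$,\quad $F_0\gets0$
\EndFunction
\Function{Update}{$x_t$}
  \State $s_t\gets s_{t-1}+x_t$,\quad $W_t\gets W_{t-1}+e^{\lambda s_t}$,\quad $F_t\gets\frac1\lambda\ln W_t$
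  \While{$D_{K+1}\le t$ and $F_{t-D_{K+1}}\ge L_{K+1}+G_{K+1}$}
    \State $K\gets K+1$
  \EndWhile
  \State Output $y_t=c_K$
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Accuracy Guarantee for \texorpdfstring{\lcc}{LCC}}

\begin{theorem}\label{thm:accuracy}
On every input, with probability at least $1-\delta$, for all $t\ge1$,
\[
-6\,b_{n_t}\;\le\; y_t-s_t\;\le\;\tfrac1\lambda\ln(t+1).
\]
In particular, $|y_t-s_t|\le6\alpha(n_t)+O\big(1+\frac1\eps\ln(2t/\delta)\big)$.
\end{theorem}

\begin{proof}
We have $\Pr[|G_k|>g_k]\le2e^{-\lambda g_k}=\gamma/k^2$, and these probabilities sum to less than $2\gamma\le\delta$. By~\eqref{eq:band} we may therefore assume that $c_k\le L_k+G_k\le c_{k+1}$ for all $k$. Fix $t$, and let $K$ be the index chosen by \lcc at time $t$.

If $K=0$, then $y_t=0\le F_t$. Otherwise level $K$ has been crossed by time $t$, so $y_t=c_K\le F_t$. The upper bound follows from~\eqref{eq:soft}.

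For the lower bound, put $D=D_{K+1}$ and recall that $R_{K+1}>t$. If $D\le t$, then $s_{t-D}\le F_{t-D}<c_{K+2}$, and hence $s_t\le c_{K+2}+D$. If $D>t$, the last inequality is trivial. Therefore
\[
s_t-y_t\le c_{K+2}-c_K+D\le 6b_{K+1},
\]
which suffices if $K<n_t$. If $K\ge n_t$, then $s_t<K+1$ and $y_t=c_K\ge K-1$, so $s_t-y_t<2\le6b_{n_t}$.

The last claim holds because $g_{n_t}\le g_t=14+\frac{14}{\eps}\ln(28t^2/\delta)$.
\end{proof}

\subsection{Privacy Analysis for \texorpdfstring{\lcc}{LCC}}

\begin{theorem}\label{thm:privacy}
\lcc is $(\eps,\delta)$-DP for edit-neighboring streams.
\end{theorem}

We need one lemma, proved in Section~\ref{sec:key}. Its three parts serve the levels below, near and above an insertion.

\begin{lemma}\label{lem:key}
Let $x'\in[0,1]^{\N}$, $a\in[0,1]$ and $x=(x'_1,\dots,x'_{i-1},a,x'_i,x'_{i+1},\dots)$. Let $v=F_{i-1}$, which is the same for both streams. Then for every $L\in\R$:
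\begin{enumerate}[label=(\roman*)]
\item $\tau_x(L)$ and $\tau_{x'}(L)$ are at total variation distance at most $e^{-\lambda(v-L)}$;
\item $\tau_x(L)\approx_{3\lambda,0}\tau_{x'}(L)$;
\item $\tau_x(L+a)-1$ and $\tau_{x'}(L)$ are at total variation distance at most $e^{-\lambda(L-v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
\emph{One insertion.} Let $x,x',a,v$ be as in Lemma~\ref{lem:key}, and let $p$ be the index of the band containing $v$. This index is not random. Let $\tilde R$ be the sequence $R(x)$ computed with $N+a\step$ and $Z-\step$ in place of $N$ and $Z$, that is,
\[
\tilde R_k=\begin{cases}\tau_x(L_k)+D_k,&k\le p,\\ \tau_x(L_k+a)-1+D_k,&k>p.\end{cases}
\]
Applying Lemma~\ref{lem:noise} to $N$ and then to $Z$ gives $R(x)\approx_{4\lambda,6\gamma}\tilde R$.

Now condition on $N$ and $Z$. Both $\tilde R$ and $R(x')$ then have independent coordinates. By~\eqref{eq:band}, $v-L_k\ge g_k$ for $k<p$, and $L_k-v\ge g_k$ for $k>p$. Parts (i) and (iii) of Lemma~\ref{lem:key} show that for each $k\ne p$, the variables $\tilde R_k$ and $R_k(x')$ are at total variation distance at most $e^{-\lambda g_k}=\gamma/(2k^2)$. These distances sum to less than $\gamma$. Part (ii) gives $\tilde R_p\approx_{3\lambda,0}R_p(x')$. Hence $\tilde R\approx_{3\lambda,\gamma}R(x')$, and so
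\begin{equation}\label{eq:one}
R(x)\approx_{7\lambda,7\gamma}R(x').
\end{equation}

\emph{Edit neighbors.} Let $x$ now be an insertion neighbor of $x'$, with $T,i,j$ as in Definition~\ref{def:edit}. Read $\bot$ as $0$ and extend both streams by zeros, which does not affect the first $T$ outputs. Deleting position $i$ from $x$ and position $\min\{j,T\}$ from $x'$ leaves the same infinite stream. Two applications of~\eqref{eq:one} therefore give $R(x)\approx_{14\lambda,14\gamma}R(x')$. The outputs are a fixed function of $R$, and $14\lambda=\eps$ and $14\gamma e^{\eps}=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
For $\delta\le1/2$, run \lcc with the counter of Lemma~\ref{lem:cc} and apply Theorems~\ref{thm:accuracy} and~\ref{thm:privacy}. As $\eps\le1$, we have $\gamma=\Theta(\delta)$. So $\alpha(n_t)$ is of the order of the first term of the claimed bound when $n_t\ge2$, and at most of the order of the second when $n_t=1$. For $\delta>1/2$, it suffices to publish all the exact sums with probability $\delta$, and only zeros otherwise.
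\end{proof}

\begin{remark}[Large $\eps$]\label{rem:large-eps}
Suppose that an $(\eps,1/4)$-DP counter for edit neighbors has error below $1/2$ on all of the first $T$ steps, with probability at least $3/4$. Draw $x\in\{0,1\}^T$ uniformly and run the counter on its edit neighbor $(0,x_1,\dots,x_{T-1})$. By privacy, the outputs round to the prefix sums of $x$ with probability at least $e^{-\eps}/2$. This probability is also at most $2^{-T}$, because the $t$-th output is produced before $x_t$ is read. Hence $T\le1+\eps/\ln2$. At $t=\lceil2\eps\rceil+2$, however, the expression in Theorem~\ref{thm:intro} tends to $0$ as $\eps\to\infty$. So that bound cannot hold uniformly in $\eps$ without an additive constant.
\end{remark}

\section{A key property of crossing times}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $\theta=e^{\lambda L}$ and $W_{-1}=0$. For $t\ge0$ we have $\Pr[\tau_x(L)>t]=\Pr[G>F_t-L]=\theta/(\theta+W_t)$, and therefore
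\begin{equation}\label{eq:law}
\Pr[\tau_x(L)=t]=\frac{\theta}{\theta+W_{t-1}}-\frac{\theta}{\theta+W_t}=\frac{\theta\,w_t}{(\theta+W_{t-1})(\theta+W_t)} .
\end{equation}
We mark the quantities belonging to $x'$ with primes. Note that $s_t=s'_t$ for $t\le i-1$, and $s_{t+1}=s'_t+a$ for $t\ge i-1$.

\medskip\noindent\textbf{(i)} Use the same $G$ for both streams. The two crossing times then agree unless $L+G>v$, which has probability at most $e^{-\lambda(v-L)}$.

\medskip\noindent\textbf{(ii)} For $t\ge i$ we have $s_t-s'_t=a-x'_t$, so $|s_t-s'_t|\le1$ for all $t$. Passing from $x$ to $x'$ thus changes each of $w_t$, $\theta+W_{t-1}$ and $\theta+W_t$ in~\eqref{eq:law} by a factor between $e^{-\lambda}$ and $e^{\lambda}$.

\medskip\noindent\textbf{(iii)} Let $V_t=w'_{i-1}+\dots+w'_t$, with $V_{i-2}=0$. For $A\ge0$ and $t\ge i-1$ define
\[
q_A(t)=\frac{\theta\,w'_t}{(\theta+A+V_{t-1})(\theta+A+V_t)} .
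\]
This expression decreases in $A$, and it telescopes as in~\eqref{eq:law}, so that $\sum_{t\ge i-1}q_A(t)=\theta/(\theta+A)$.

For $t\ge i-2$ we have $W'_t=W_{i-2}+V_t$ and $W_{t+1}=W_{i-1}+e^{\lambda a}V_t$. Also, $w_{t+1}=e^{\lambda a}w'_t$ for $t\ge i-1$, and raising $L$ by $a$ multiplies $\theta$ by $e^{\lambda a}$. So~\eqref{eq:law} gives, for $t\ge i-1$,
\begin{align*}
\Pr[\tau_{x'}(L)=t]&=q_A(t)\quad\text{with } A=W_{i-2},\\
\Pr[\tau_x(L+a)-1=t]&=q_A(t)\quad\text{with } A=e^{-\lambda a}W_{i-1}.
\end{align*}
Both values of $A$ are at most $W_{i-1}=e^{\lambda v}$. Both laws therefore dominate $q_{e^{\lambda v}}$ pointwise, and its total mass is $\theta/(\theta+e^{\lambda v})\ge1-e^{-\lambda(L-v)}$. This proves the bound on their total variation distance.
\end{proof}

\appendix

\section{The Standard Continual Counter}\label{app:cc}

The counter of Lemma~\ref{lem:cc} is the unbounded binary mechanism of \citet{chan2011} with Gaussian noise. We use the Gaussian mechanism in the following form \citep[Theorem~A.1]{dworkroth}. For $\lambda,\gamma\in(0,1)$, adding independent $\mathcal N(0,\rho^2)$ noise to each coordinate of a function of $\ell_2$-sensitivity $\Delta$ is $(\lambda,\gamma)$-DP whenever $\rho>\frac{\Delta}{\lambda}\sqrt{2\ln(1.25/\gamma)}$.

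\begin{proof}[Proof of Lemma~\ref{lem:cc}]
Let $\rho=\frac2\lambda\sqrt{\ln(2/\gamma)}$, and split time into epochs $J_m=[2^m,2^{m+1})$ for $m\ge0$. With independent $\mathcal N(0,\rho^2)$ noise, release the sum over each epoch $J_m$, and also $1/\sqrt{m+1}$ times the sum over each dyadic subinterval of $J_m$. A position in $J_m$ lies in one epoch and in $m+1$ dyadic subintervals. The $\ell_2$-sensitivity is thus $\sqrt2$, and the release is $(\lambda,\gamma)$-DP.

For $n\in J_m$, the interval $[1,n]$ is a disjoint union of $m$ epochs and at most $m+1$ dyadic subintervals of $J_m$, all complete at time $n$. Undoing the scaling and adding the corresponding releases estimates the $n$-th prefix sum. The error is a centered Gaussian of variance at most $(m+(m+1)^2)\rho^2\le2\rho^2\log_2^2(2n)$. Its absolute value exceeds $\alpha(n)=2\rho\log_2(2n)\sqrt{\ln(4n^2/\gamma)}$ with probability at most $\gamma/(2n^2)$, and these probabilities sum to less than $\gamma$.
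\end{proof}

\end{document}
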